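# Asymptotically tight fidelity bounds for $N$-qubit approximate quantum error correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The error of an approximate quantum code is measured by the Uhlmann fidelity, whose direct evaluation is exponentially costly in the number of qubits. Sub- and superfidelities give inexpensive bounds, but these become trivial for states with extensive entropy. Recent tensor-network methods are tighter, but have no guarantee linking accuracy to running time. We prove such a guarantee for one-dimensional mixed states whose tensors have bounded condition number. This class contains injective matrix product states and outputs of constant-depth circuits, once each qubit suffers depolarizing noise of any fixed strength. For any two such states, marginals on $O(\log N)$ sites give lower and upper bounds on the error in polynomial time. The bounds agree up to a vanishing relative error and an inverse-polynomial additive term, and the logarithmic size is optimal. We apply them to the dephasing channel. We also determine the error for the mixed GHZ and $W$ states up to exponentially small terms.

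## I. Introduction

Quantum error correction protects information by encoding it in many physical systems. The Eastin–Knill theorem [1] rules out exact codes of finite dimension with a universal set of transversal gates, and this has drawn attention to codes that correct errors only approximately [2]. Their error is expressed through the Uhlmann fidelity. For mixed states of $N$ qubits, its definition calls for diagonalizing a matrix of size $2^N$.

Fiusa, Soares-Pinto, and Pires [3] proposed to bound the error using the sub- and superfidelities [4,5], which require only traces of products of the two states. They evaluated these bounds for dephased GHZ and $W$ states. The resulting interval stays wide as $N$ grows, and for states with extensive entropy it tends to all of $[0,1]$.

Several sharper methods are available. Truncated fidelities are efficient when one state has low rank [6], and fidelities between contiguous subsystems of pure matrix product states can be computed exactly [7]. For locally purified matrix product density operators (MPDOs), Liu and Zou [8] obtain certified bounds in polynomial time from variational circuits, and leave open how the error depends on the circuit depth. Lee and Moon [9] use a rational approximation, followed by a variational step whose required bond dimension is not known in advance.

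Locality has been exploited for other quantities. Vermersch *et al.* [10] recover the global purity from a product formula over overlapping intervals. This formula has been extended to overlap-based fidelities [11] and proved for thermal states [12]. Chen, Kato, and Brandão [13] show that strictly positive MPDOs have exponentially decaying conditional mutual information. The Uhlmann fidelity is known to be local when an approximately Markov state is compared with a copy modified on a bounded region [14,15]. In error correction, however, the two states differ at every site.

In this work we show that the product formula of Ref. [10] is accurate for the Uhlmann fidelity itself, for any two MPDOs with well-conditioned tensors. To our knowledge, this is the first polynomial-time approximation with guaranteed accuracy for the fidelity of such noisy many-body states. The states need not commute, be translation invariant, or be close to each other. The proof combines a noncommutative version of Birkhoff's contraction theorem with an analyticity estimate.

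Section II defines the error, and Sec. III introduces the class of states. Section IV contains the bounds. Section V applies them to dephasing and treats the GHZ and $W$ states. We conclude in Sec. VI. The technical proofs are in the Appendix.

## II. Approximate quantum error correction

Encoding, noise, and recovery combine into an effective logical channel $\mathcal I_L$. As in Ref. [3], we fix an input $\rho$, put $\sigma=\mathcal I_L(\rho)$, and study

$$\epsilon=\sqrt{1-F(\rho,\sigma)},\qquad F=f^2,\qquad f(X,Y)=\big\|\sqrt X\sqrt Y\big\|_1 .\tag{1}$$

The model of Ref. [3] is $\mathcal I_L=\mathcal E_p$, which acts on every qubit as

$$X\mapsto(1-q)X+qZXZ,\qquad q=\tfrac12\big(1-\sqrt{1-p}\big).\tag{2}$$

Our main theorem concerns a general pair $\rho,\sigma$. We return to Eq. (2) in Sec. V.

## III. Fidelities and conditioned states

We use the following standard properties of $f$ on positive operators [16].

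- It is monotone in each argument, and $f(xX,yY)=\sqrt{xy}\,f(X,Y)$.
- It is multiplicative on tensor products and additive on direct sums.
- It is jointly concave and does not decrease under channels.
- For states, $\frac12\|\rho-\sigma\|_1\le\sqrt{1-F}$.

The bounds of Ref. [3] are

$$\sqrt{1-G}\le\epsilon\le\sqrt{1-E},\tag{3}$$

where

$$E=\mathrm{Tr}\rho\sigma+\sqrt{2(\mathrm{Tr}\rho\sigma)^2-2\mathrm{Tr}\rho\sigma\rho\sigma},\qquad G=\mathrm{Tr}\rho\sigma+\sqrt{(1-\mathrm{Tr}\rho^2)(1-\mathrm{Tr}\sigma^2)} .$$

Consider an open chain of $N$ sites. Each site is a qubit or a block of qubits, of dimension at most $d$. For operators $X,Y$ that share a bond space, write $X*Y=\langle\Omega|X\otimes Y|\Omega\rangle$, where $|\Omega\rangle=\sum_i|ii\rangle$ joins the two copies of the bond. A *tensor* is a positive operator on (left bond) $\otimes$ (site) $\otimes$ (right bond). We call a state **$\kappa$-conditioned** if $\rho=T_1*\cdots*T_N$, with trivial outer bonds, and

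$$\alpha_j\otimes\mathbb I\otimes\beta_j\;\le\;T_j\;\le\;\kappa\,\alpha_j\otimes\mathbb I\otimes\beta_j\tag{4}$$

for some positive operators $\alpha_j,\beta_j$. The bond dimension $D$ is arbitrary.

Every positive definite tensor satisfies Eq. (4), with $\kappa$ its condition number. Two physical families satisfy it with $\kappa$ independent of $N$. In both, each qubit is finally replaced by $\mathbb I/2$ with some fixed probability $\nu>0$.

*Noisy matrix product states.* Take a uniform matrix product state that is injective after blocking $b$ qubits, with block tensor $|A\rangle$. Injectivity says that $J=\mathrm{Tr}_{\rm site}|A\rangle\langle A|$ is positive definite. The noisy tensor lies between $(\nu/2)^bJ\otimes\mathbb I$ and $(\mathrm{Tr}J)\,\mathbb I$.

*Noisy circuits.* Take any depth-$t$ circuit of nearest-neighbor channels on a product input. Form sites of $b$ qubits with $2t\le b<4t$. The gates in the past of those crossing the $j$th cut prepare a state $\chi_j$ on $2t$ qubits, and all other gates act within sites. Thus $T_j=\chi_{j-1}*J_j$, where $J_j$ is the Choi operator of the channel on site $j$. Since $(\nu/2)^b\mathbb I\le J_j\le2^b\mathbb I$, we may take $\kappa=(4/\nu)^{4t}$.

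Equation (3) carries almost no information on this class. We show in Appendix A.2 that $\|\rho\|,\|\sigma\|\le(1-1/2\kappa)^N$. Hence $E\to0$ and $G\to1$ exponentially fast, whatever the value of $\epsilon$.

## IV. Bounds for approximate quantum error correction

Let $\rho$ and $\sigma$ be $\kappa$-conditioned on the same sites. Their tensors may be unrelated. For an interval $I$, put

$$s(I)=-\ln f(\rho_I,\sigma_I),$$

and let $S$ be its value on the whole chain. Divide the chain into consecutive blocks $B_1,\dots,B_J$, with $J\ge2$ and lengths between $\ell\ge2$ and $2\ell$. Define

$$S_\ell=\sum_{j=1}^{J-1}s(B_jB_{j+1})-\sum_{j=2}^{J-1}s(B_j),\qquad \epsilon_\ell=\sqrt{1-e^{-2S_\ell}} .\tag{5}$$

Data processing gives $S_\ell\ge0$. If the chain is too short to divide, set $S_\ell=S$.

Throughout, $K$ and $c$ denote positive, computable constants that depend only on $\kappa$ and $d$. Their values may change between occurrences. We also set

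$$\gamma=\frac1{16\kappa\ln(d\kappa)},\qquad a=\frac\gamma3 .$$

**Theorem.** *(i) For every $N$ and $\ell$,*

$$|S-S_\ell|\le\delta_\ell\,S+KNe^{-c\ell},\qquad 
\delta_\ell=K\min\left\{\frac{(\ln\ell)^{1/a}}{\ell},\ \exp\Big[-\frac12\Big(\frac{\ell}{1+S}\Big)^{a}\Big]\right\}.\tag{6}$$

*(ii) Let $0<\delta,\eta\le\frac12$ and $\ell\ge K[\ln(N/\eta)+\ln^{1+1/a}(1/\delta)]$. Then*

$$\boxed{\ \frac{\epsilon_\ell-\eta}{1+\delta}\ \le\ \epsilon\ \le\ \frac{\epsilon_\ell+\eta}{1-\delta}\ }\tag{7}$$

Equation (5) involves $O(N)$ marginals, each on at most $4\ell$ sites. Given the tensors, the bounds (7) therefore cost

$$\mathrm{poly}(D)\,(N/\eta)^{O(1)}\exp\big[O\big(\ln^{1+1/a}(1/\delta)\big)\big]\tag{8}$$

arithmetic operations. This remains polynomial when $\eta$ is any inverse power of $N$ and $\delta=\exp[-(\ln N)^{a/(1+a)}]$, which tends to zero. Part (i) also determines the exponent of an exponentially small fidelity.

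The tensors need not be known. The marginals have no eigenvalue below $(d\kappa)^{-4\ell}$, by Eq. (A1). Estimating them by Pauli measurements to operator-norm accuracy of order $\eta^2N^{-1}(d\kappa)^{-4\ell}$ thus fixes $S_\ell$ to within $\eta^2$. The number of copies needed also has the form (8), without the factor $\mathrm{poly}(D)$.

The theorem rests on a fidelity analogue of the conditional mutual information. For consecutive intervals $A,B,C$, let

$$h(A,B,C)=s(ABC)+s(B)-s(AB)-s(BC).$$

**Proposition.** *Let $|B|\ge\ell$ and $s=s(B)$. Then:*

*(a) $|h|\le2\ln\kappa$.*

*(b) For every integer $r\ge1$, $|h|\le K_r(s^r+e^{-c_r\ell})$, where $K_r,c_r>0$ depend only on $r,\kappa,d$.*

*(c) $|h|\le K\exp[-(\ell/(1+s))^a]$.*

The idea is as follows. If the two states have the same tensors on a long segment, their fidelity factorizes across it and $h$ nearly vanishes. If only their marginals on a window are close, a small multiplicative change of $\sigma$ makes the tensors there the same. Each such window then suppresses $h$ by a small factor, and analyticity shows that these factors multiply.

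The Appendix proves the proposition and one further estimate. Put $\xi_m=\kappa e^{-m/2\kappa}$. If $W_1,\dots,W_M\subset I$ are intervals separated by at least $m$ sites, then

$$\sum_i s(W_i)\le s(I)+4M\xi_m .\tag{9}$$

*Proof of the theorem.* Write $s_j=s(B_j)$ and $h_j=h(B_1\cdots B_{j-1},B_j,B_{j+1})$. Telescoping gives

$$S-S_\ell=\sum_{j=2}^{J-1}h_j .\tag{10}$$

Applying Eq. (9) to the even and odd blocks separately gives $\sum_js_j\le2S+4J\xi_\ell$. Both entries of the minimum in Eq. (6) are bounded. It therefore suffices to show $|h_j|\le K\delta's_j+Ke^{-c\ell}$ when $\delta'$ is either entry. For bounded $\ell$ this follows from (a), so assume $\ell$ is large.

For the first entry there are three cases.

- If $s_j\le1/\ell$, use (b) with $r=2$.
- If $s_j>1/\ell$ and $1+s_j\le\ell/(2\ln\ell)^{1/a}$, then (c) gives $|h_j|\le K/\ell^2\le Ks_j/\ell$.
- Otherwise $s_j\ge\frac12\ell/(2\ln\ell)^{1/a}$, and (a) suffices.

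For the second entry, put $y=(\ell/(1+S))^a$. If $s_j\le e^{-y/2}$, use (b) with $r=2$. Otherwise (c) and $s_j\le S$ give $|h_j|\le Ke^{-y}\le Ke^{-y/2}s_j$. This proves (i).

For (ii), let $\Lambda=1+\ln(2/\delta)$. The assumption on $\ell$ makes the additive term in Eq. (6) at most $\eta^2/2$. It also gives $\delta_\ell\le\frac12$ always, and $\delta_\ell\le\delta$ if $S\le\Lambda$.

The function $\varphi(x)=\sqrt{1-e^{-2x}}$ is increasing and concave, with $\varphi(0)=0$ and $\varphi(x)\le\sqrt{2x}$. If $S\le\Lambda$, it follows that $(1-\delta)\epsilon-\eta\le\epsilon_\ell\le(1+\delta)\epsilon+\eta$. If $S>\Lambda$, then $S$ and $S_\ell$ both exceed $\frac12\ln(2/\delta)$. In that case $\epsilon,\epsilon_\ell\in[1-\delta/2,1]$, and the same inequalities hold. ∎

Logarithmic windows are necessary. Let $\rho$ be maximally mixed, and let $\sigma$ be a product of $\lfloor N/w\rfloor$ copies of $2^{-w}(\mathbb I+2^{-w}Z^{\otimes w})$, with any remaining qubits maximally mixed. Up to normalization, the tensors of each copy are $\mathbb I+\frac12Z\otimes Z\otimes Z$, with the outer bond omitted at its two ends. Thus $\kappa=3$. The states agree on every set of fewer than $w$ qubits, yet

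$$f(\rho,\sigma)\le(1-4^{-w}/8)^{\lfloor N/w\rfloor}.$$

For $w=\lfloor\frac14\log_2N\rfloor$, such marginals cannot distinguish $\epsilon=0$ from $\epsilon\to1$.

## V. Application: effective dephasing channel

### A. Locally noisy states

Dephasing is unital and acts on each site separately, so it preserves Eq. (4). The theorem therefore applies to $\sigma=\mathcal E_p(\rho)$ for every $\kappa$-conditioned $\rho$ and every $0\le p\le1$. In two cases, polynomial time gives any inverse-polynomial accuracy.

*Weak noise.* Suppose $p\le N^{-\mu}$ with $\mu>0$. On a block of $n$ qubits, $\sigma_B\ge(1-q)^n\rho_B$, so $s_j=O(p\ell)$. Fix $k>0$. Equation (10) and part (b), with $r$ sufficiently large, give

$$|S-S_\ell|=O(N^{-k})\qquad\text{for some }\ell=O(\ln N).\tag{11}$$

Thus $F$ itself is obtained to inverse-polynomial relative error, even when it is very small.

*Translation invariance.* Suppose all interior blocks have the same value of $s_j$, as happens for any translation-invariant pair and equal block lengths. If $s_j\le N^{-1/2}$, the same argument gives Eq. (11). Otherwise Eqs. (9) and (6) show that $S$ and $S_\ell$ are both at least of order $\sqrt N/\ell$. In either case $|\epsilon-\epsilon_\ell|=O(N^{-k/2})$.

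### B. GHZ state

The examples of Ref. [3] have global white noise,

$$\rho=(1-\lambda)\frac{\mathbb I}{2^N}+\lambda|\psi\rangle\langle\psi| ,$$

where $N$ now counts qubits. The theorem does not cover them with bounded $\kappa$, but an elementary argument does. Put $\tau=\mathcal E_p(|\psi\rangle\langle\psi|)$. For every $\psi$,

$$0\le f(\rho,\mathcal E_p(\rho))-\Big[1-\lambda+\lambda\sqrt{\langle\psi|\tau|\psi\rangle}\Big]\le\frac{\mathrm{Tr}\sqrt\tau}{2^{N/2}}\le\Big(\frac{1+\sqrt p}{2}\Big)^{N/2}.\tag{12}$$

The first inequality is joint concavity. For the second, use $\mathrm{Tr}\sqrt{X+Y}\le\mathrm{Tr}\sqrt X+\mathrm{Tr}\sqrt Y$ [17], which makes $f$ subadditive in each argument. The two cross terms sum to $\sqrt{\lambda(1-\lambda)}\,2^{-N/2}(1+\mathrm{Tr}\sqrt\tau)$, and $\mathrm{Tr}\sqrt\tau\ge1$. The same trace inequality, applied to the sum over error patterns, gives $\mathrm{Tr}\sqrt\tau\le(\sqrt q+\sqrt{1-q})^N=(1+\sqrt p)^{N/2}$.

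For the GHZ state, $\tau$ has rank at most two and $\langle\psi|\tau|\psi\rangle=\frac12[1+(1-p)^{N/2}]$. The remainder in Eq. (12) is at most $2^{(1-N)/2}$. For fixed $p>0$,

$$\lim_{N\to\infty}\epsilon=\sqrt{1-\big(1-\lambda+\lambda/\sqrt2\big)^2}.$$

At $\lambda=0.7$ this equals $0.607$, whereas Eq. (3) gives the interval $[0.367,0.869]$.

### C. $W$ state

For the $W$ state, $\tau$ has rank at most $N$ and $\langle\psi|\tau|\psi\rangle=1-p+p/N$. The remainder is at most $\sqrt N\,2^{-N/2}$, and

$$\lim_{N\to\infty}\epsilon=\sqrt{1-\big(1-\lambda+\lambda\sqrt{1-p}\big)^2}.$$

At $\lambda=0.7$ and $p=0.2$ this equals $0.377$, whereas Eq. (3) gives $[0.128,0.780]$.

## VI. Conclusions

For well-conditioned one-dimensional states, marginals of logarithmic size determine the error of approximate quantum error correction. They give bounds that become tight in polynomial time, on a class where the sub- and superfidelity bounds become trivial.

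The guarantee is asymptotic. Its constants are large and grow quickly as the depolarizing noise weakens. It does not cover critical states or pure states subject to dephasing alone, for which the methods of Refs. [8,9] remain available. Some hypothesis is needed for a formula such as Eq. (5): the uniform mixtures of even and of odd bit strings are orthogonal, although all their proper marginals coincide.

For general inhomogeneous pairs, the cost (8) is quasipolynomial in $1/\delta$. Exponential decay of $h$ for all conditioned pairs would make it polynomial. We have not proved this, and leave it open.

## Appendix: General case

We may assume $\alpha_j,\beta_j>0$. Indeed, add a small multiple of the identity to each, and add the resulting change of $\alpha_j\otimes\mathbb I\otimes\beta_j$ to $T_j$. This preserves Eq. (4), and after normalization our inequalities for fidelities pass to the limit.

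Write $g[X]=gXg^\dagger$, and write $X\approx_tY$ if $e^{-t}Y\le X\le e^tY$. Errors add along a chain of such relations. The relation is preserved by completely positive maps, including contraction with a positive operator. If both arguments of $f$ change by $\approx_t$, then so does $f$. Identity factors are often left implicit.

Replacing the tensors of an interval $I$ by the lower bounds in Eq. (4) gives $x\mathbb I\le\rho_I\le\kappa^{|I|}x\mathbb I$ for some $x>0$. Taking the trace,

$$\rho_I\ge(d\kappa)^{-|I|}\,\mathbb I .\tag{A1}$$

### A.1. Changes of boundary condition

The first lemma says that a change of boundary condition can be imitated by an invertible operator that does not touch the far bond. For diagonal tensors it is a form of the Birkhoff contraction [18] used in filter stability [19]. Its quantum version in Ref. [20] works modulo scalars. Here we work modulo congruences on an arbitrary auxiliary system.

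**Lemma 1.** *Let $\mathsf T$ be the contraction of $m\ge1$ tensors satisfying Eq. (4). Let $X,Y\ge0$ act on a system $L$ and the left bond of $\mathsf T$, and have invertible partial traces on $L$. There is an invertible $g$, acting only on $L$ and the $m$ sites, such that*

$$X*\mathsf T\approx_{\xi_m}g[Y*\mathsf T].$$

*The mirror statement also holds.*

*Proof.* By Eq. (4), the operator $g=(X*\alpha_1)^{1/2}(Y*\alpha_1)^{-1/2}$ gives $X*T_1\approx_{\ln\kappa}g[Y*T_1]$. We claim that for positive definite $X\approx_tY$ and one further tensor $T$,

$$X*T\approx_{(1-1/2\kappa)t}g[Y*T]\tag{A2}$$

for some invertible $g$ on $L$. Iterating this, and absorbing each new site into $L$, proves the lemma, because $(\ln\kappa)(1-1/2\kappa)^{m-1}\le\xi_m$.

For $0\le u\le1$, let $X_u=Y^{1/2}(Y^{-1/2}XY^{-1/2})^uY^{1/2}$. Then $\pm\dot X_u\le tX_u$. Put

$$Z=X_u*T,\qquad Q=X_u*\alpha,\qquad k=\frac{\dot QQ^{-1}}{2\kappa}.$$

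We show that

$$\pm\big(\dot Z-kZ-Zk^\dagger\big)\le\Big(1-\frac1{2\kappa}\Big)tZ .\tag{A3}$$

Conjugate by $(Q\otimes\mathbb I\otimes\beta)^{-1/2}$, and call the images of $Z$ and $\dot Z$ respectively $z$ and $w$. Then $\mathbb I\le z\le\kappa\mathbb I$. Let $y=Q^{-1/2}\dot QQ^{-1/2}$ and $P=t\mathbb I-y$, so that $0\le P\le2t\mathbb I$.

Contracting $tX_u-\dot X_u\ge0$ with the lower bound in Eq. (4) gives $tz-w\ge P$. Next, $(2\kappa-z)P(2\kappa-z)\ge0$ and $zPz\le2t\kappa z$ give

$$Pz+zP\le2\kappa P+tz .$$

Therefore

$$w-\frac{yz+zy}{2\kappa}\le tz-P-\frac{t}{\kappa}z+\frac{Pz+zP}{2\kappa}\le\Big(1-\frac1{2\kappa}\Big)tz .$$

This is the upper sign of Eq. (A3). Replacing $\dot X_u$ by $-\dot X_u$ gives the lower sign.

Now solve $\dot g_u=-g_uk$ with $g_0=\mathbb I$. The solution is invertible. By Eq. (A3), the logarithmic derivative of every expectation value of $g_u[Z]$ has modulus at most $(1-1/2\kappa)t$. Integration gives Eq. (A2) with $g=g_1^{-1}$. ∎

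Tracing out its site leaves a tensor that still satisfies Eq. (4). Apply Lemma 1 to $m$ such tensors, with $X=|\Omega\rangle\langle\Omega|$ and $Y=\mathbb I$. Their contraction $\mathsf E$, an operator on the two outer bonds, then satisfies

$$\mathsf E\approx_{\xi_m}e_1\otimes e_2\tag{A4}$$

for some $e_1,e_2>0$.

Consequently, if two sets of sites $A,C$ lie on opposite sides of a gap of $m$ sites, then $\rho_{AC}\approx_{\xi_m}U\otimes V$ for some positive $U,V$. Taking the two partial traces and the full trace gives $\rho_{AC}\approx_{4\xi_m}\rho_A\otimes\rho_C$. The same holds for $\sigma$. Iteration and data processing prove Eq. (9).

### A.2. Factorization across a common segment

The recursion (A6) below adapts to the fidelity the argument of Ref. [13] for channels with a forgetful component.

**Lemma 2.** *Let $\mathsf T$ be the contraction of $3m$ tensors satisfying Eq. (4), and suppose $\xi=\xi_m\le\frac18$. Let $X,Y>0$ act on an auxiliary system and the left bond. Let $X',Y'>0$ act on the right bond and another auxiliary system. Then*

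$$\big(1-4\xi\big)\,e^\xi uu'\le f(X*\mathsf T*X',\,Y*\mathsf T*Y')\le e^\xi uu',$$

*where $u>0$ depends only on $\mathsf T,X,Y$, and $u'>0$ only on $\mathsf T,X',Y'$.*

*Proof.* Let $\mathsf M$ be the contraction of the middle $m$ tensors. Let $\mathsf E$ be its trace over the sites, and take $e_1,e_2$ from Eq. (A4). On the bonds of the first third, define

$$r_m=e_1,\qquad r_{j-1}=(\mathrm{Tr}_{\rm site}T_j)*r_j .$$

A hat denotes conjugation by $(r_j^{T})^{1/2}$ on bond $j$. Thus $\mathrm{Tr}_{\rm bond}\hat Z=Z*r_j$, and the map $\Lambda_j:\hat Z\mapsto\widehat{Z*T_j}$ is a channel.

Let $d_j$ be the dimension of site $j$, and put $n_j=d_j\,(\beta_j*r_j)$. Equation (4) gives $r_{j-1}\le\kappa n_j\alpha_j$, and hence $T_j\ge r_{j-1}\otimes\mathbb I\otimes\beta_j/(\kappa n_j)$. It follows that

$$\Lambda_j=\kappa^{-1}\omega_j\mathrm{Tr}(\cdot)+(1-\kappa^{-1})\Lambda_j',\tag{A5}$$

where $\omega_j=\mathbb I\otimes\hat\beta_j/n_j$ is a state and $\Lambda_j'$ is a channel.

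Put $X_j=X*T_1*\cdots*T_j$, define $Y_j$ in the same way, and set

$$v_j=f(\hat X_j,\hat Y_j),\qquad u_j=f(X_j*r_j,\,Y_j*r_j).$$

Data processing gives $v_j\le u_j\le u_{j-1}$. Joint concavity and Eq. (A5) give $v_j\ge\kappa^{-1}u_{j-1}+(1-\kappa^{-1})v_{j-1}$. Therefore

$$1-\frac{v_j}{u_j}\le(1-\kappa^{-1})\Big(1-\frac{v_{j-1}}{u_{j-1}}\Big).\tag{A6}$$

With $u=u_m$ and $v=v_m$, we obtain $v\ge(1-\xi)u$. Define $u',v'$ in the same way on the last third, starting from $e_2$.

Denote the fidelity in the statement by $f$. Tracing out the middle sites and using Eq. (A4) gives $f\le e^\xi uu'$.

For the lower bound, let $\mathsf N=e^\xi e_1\otimes e_2-\mathsf E$, so that $0\le\mathsf N\le(e^\xi-e^{-\xi})e_1\otimes e_2$. Contracting over both bonds, the map $Z\mapsto(Z*\mathsf M)\oplus(Z*\mathsf N)$ is $e^\xi$ times a channel in the hatted variables. Apply it to the tensor product of the left and right parts of each operator. Data processing gives

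$$e^\xi vv'\le f+(e^\xi-e^{-\xi})uu' .$$

Hence $f\ge e^\xi uu'[(1-\xi)^2-2\xi]\ge(1-4\xi)e^\xi uu'$. ∎

Equation (A5) also applies to the whole chain, with $r_N=1$. It writes $\rho$ as a mixture in which each site is independently made maximally mixed with probability $1/\kappa$. Thus $\|\rho\|\le(1-1/2\kappa)^N$, as claimed in Sec. III.

### A.3. From fidelity to operator closeness

Let $\theta(I)$ be the least $t$ with $\rho_I\approx_t\sigma_I$.

**Lemma 3.** *For every interval $W$, we have $\theta(W)\le4(d\kappa)^3\,|W|\,s(W)^\gamma$.*

*Proof.* Put $s=s(W)$. The case $s=0$ is immediate, and $s\ge1$ follows from Eq. (A1). Assume $0<s<1$. For an interval $I\subset W$, we have $\|\rho_I-\sigma_I\|\le\frac12\|\rho_I-\sigma_I\|_1\le\sqrt{2s}$. By Eq. (A1),

$$\theta(I)\le(d\kappa)^{|I|}\sqrt{2s}.\tag{A7}$$

Consider consecutive intervals $L,V,R$ with $|V|=2m$. Apply Lemma 1 to the first $m$ tensors of $\sigma$ in $V$, comparing the boundary condition that keeps $L$ with the one that traces it out. This gives one operator $g_L$, acting on $L$ and the left half of $V$, with

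$$\sigma_{LV}\approx_{\xi_m}g_L[\sigma_V],\qquad\sigma_{LVR}\approx_{\xi_m}g_L[\sigma_{VR}].$$

The mirror lemma for $\rho$ gives $g_R$, acting on the right half of $V$ and on $R$, with

$$\rho_{VR}\approx_{\xi_m}g_R[\rho_V],\qquad\rho_{LVR}\approx_{\xi_m}g_R[\rho_{LV}].$$

The two operators commute. Consequently,

$$\begin{aligned}
\sigma_{LVR}&\approx_{\xi_m}g_L[\sigma_{VR}]\approx_{\theta(VR)}g_L[\rho_{VR}]\approx_{\xi_m}g_Lg_R[\rho_V]\\
&\approx_{\theta(V)}g_Rg_L[\sigma_V]\approx_{\xi_m}g_R[\sigma_{LV}]\approx_{\theta(LV)}g_R[\rho_{LV}]\approx_{\xi_m}\rho_{LVR}.
\end{aligned}$$

Thus $\theta(LVR)\le\theta(LV)+\theta(V)+\theta(VR)+4\xi_m$. Take $R$ to be one site, build up $W$ site by site, and use Eq. (A7). For every $m\ge1$,

$$\theta(W)\le|W|\big[2(d\kappa)^{2m+1}\sqrt{2s}+4\xi_m\big].$$

With $m=\lceil\ln(1/s)/(8\ln(d\kappa))\rceil$, the bracket is at most $2\sqrt2(d\kappa)^3s^{1/4}+4\kappa s^\gamma$. Since $\gamma\le\frac14$ and $d\ge2$, the lemma follows. ∎

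### A.4. Combining several windows

**Lemma 4.** *Suppose $B$ contains $k$ disjoint intervals $W_1,\dots,W_k$ of $5m$ sites each. Suppose $\theta(W_i)+2\xi_m\le\vartheta$ for all $i$, and $k\vartheta\le\frac1{12}$. Then*

$$|h(A,B,C)|\le3(4k\vartheta)^k+12\cdot2^k\xi_m .$$

*Proof.* We first build an interpolation. Let $\Sigma_i$ be the contraction of the tensors of $\sigma$ in $W_i$, with both outer bonds open. Apply Lemma 1 to its first $m$ tensors. Take $X=|\Omega\rangle\langle\Omega|$, and take $Y$ to be the identity on $L$ tensored with the traced left part of $\sigma$. Do the same on the right. This gives

$$\Sigma_i\approx_{2\xi_m}g_Lg_R[\mathbb I\otimes\sigma_{W_i}\otimes\mathbb I],$$

where $g_L$ and $g_R$ each act on an outer bond and the adjacent $m$ sites. Define

$$\tilde\Sigma_i=g_Lg_R[\mathbb I\otimes\rho_{W_i}\otimes\mathbb I].$$

Then $\tilde\Sigma_i\approx_\vartheta\Sigma_i$. On the central $3m$ sites, $\tilde\Sigma_i$ has exactly the tensors of $\rho$.

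For $z\in\mathbb C^k$, let $\sigma(z)$ be obtained from $\sigma$ by replacing each $\Sigma_i$ with

$$\tilde\Sigma_i+z_i(\Sigma_i-\tilde\Sigma_i)=\tilde\Sigma_i^{1/2}(\mathbb I+z_i\Theta_i)\tilde\Sigma_i^{1/2},\qquad\|\Theta_i\|\le e^\vartheta-1\le1.1\,\vartheta .$$

For $z\in[0,1]^k$, define $h(z)$ from the pair $\rho,\sigma(z)$, without normalizing. Then $h(1,\dots,1)=h$.

*Vertices.* Suppose $z\in\{0,1\}^k$ has some $z_i=0$. Lemma 2 applies to the center of $W_i$ in each of the four terms of $h(z)$. The factor $u$ depends only on whether $A$ is kept, and $u'$ only on whether $C$ is kept. These factors cancel, so

$$|h(z)|\le-2\ln(1-4\xi_m)\le12\xi_m .\tag{A8}$$

*Analyticity.* Fix one of the four intervals $I$, and put $\Gamma(z)=\rho_I^{1/2}\sigma_I(z)\rho_I^{1/2}$. This is the image of $\bigotimes_i(\mathbb I+z_i\Theta_i)$ under a fixed completely positive map, which sends $\mathbb I$ to $\Gamma=\Gamma(0)>0$. Unital completely positive maps contract the operator norm. Hence, for $|z_i|\le R=1/(3k\vartheta)$,

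$$\Gamma(z)=\Gamma^{1/2}(\mathbb I+\Delta)\Gamma^{1/2},\qquad\|\Delta\|\le e^{1.1/3}-1<\tfrac12 .$$

For $z\in[0,1]^k$, the fidelity $f_I(z)=\mathrm{Tr}\sqrt{\Gamma(z)}$ satisfies

$$f_I(z)-f_I(0)=\frac1\pi\int_0^\infty t^{1/2}\,\mathrm{Tr}\big[(\Gamma+t)^{-1}-(\Gamma(z)+t)^{-1}\big]\,dt .$$

With $x=\Gamma^{1/2}(\Gamma+t)^{-1/2}$, the operator in brackets equals

$$(\Gamma+t)^{-1/2}\,x\,\Delta(\mathbb I+x^2\Delta)^{-1}\,x\,(\Gamma+t)^{-1/2}.$$

Throughout the polydisc, $\|\Delta(\mathbb I+x^2\Delta)^{-1}\|\le1$. The trace therefore has modulus at most $\mathrm{Tr}[\Gamma(\Gamma+t)^{-2}]$. So the integral extends $f_I$ holomorphically, with

$$|f_I(z)-f_I(0)|\le\frac1\pi\int_0^\infty t^{1/2}\,\mathrm{Tr}[\Gamma(\Gamma+t)^{-2}]\,dt=\tfrac12f_I(0).$$

Thus $\ln[f_I(z)/f_I(0)]$ is holomorphic and bounded by $\ln2$.

Since $R\ge4$, we have $R-1\ge1/(4k\vartheta)$. Cauchy's estimate, applied to the four terms, gives

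$$\Big|\sum_{z\in\{0,1\}^k}(-1)^{k-\sum_iz_i}h(z)\Big|=\Big|\int_{[0,1]^k}\partial_1\cdots\partial_kh\;dz\Big|\le4\ln2\,(4k\vartheta)^k .$$

Every term of the sum other than $h(1,\dots,1)$ obeys Eq. (A8). ∎

### A.5. Proof of the proposition

(a) At one site of $B$, replace the tensors of both states by their lower bounds in Eq. (4). Each of the four fidelities decreases by a factor between $1$ and $\kappa$. Each also becomes a product of a left and a right factor, and these cancel in $h$.

(b) Put

$$k=\lceil2r/\gamma\rceil,\qquad\bar s=\max\{s,\,e^{-\ell/(20\kappa rk)}\}.$$

By (a), we may assume that $\bar s$ is smaller than any chosen constant depending on $r,\kappa,d$. Let $m=\lceil2\kappa r\ln(1/\bar s)\rceil$. Then $\xi_m\le\kappa\bar s^{\,r}$ and $5km\le\ell/2+5k\le\ell$, so $k$ windows fit in $B$.

Each window has $s(W_i)\le\bar s$. By Lemma 3 we can take $\vartheta=O(m\bar s^\gamma)=O(\bar s^{\gamma/2})$. Lemma 4 gives $|h|=O(\bar s^{\,r})$, which proves (b).

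(c) Put $x=\ell/(1+s)$. By (a), we may assume that $x$ is large. Let $k=\lceil x^a\rceil$ and $m=\lceil4\kappa k\rceil$, so that $\xi_m\le\kappa e^{-2k}$. Place $M=\lfloor\ell/6m\rfloor$ windows of length $5m$ in $B$, separated by $m$ sites. For large $x$, we have $M\ge\ell/12m\ge2k$.

By Eq. (9), the average of $s(W_i)$ is at most $12m/x+4\xi_m$. At least $k$ windows have no more than twice this value. For those windows, Lemma 3 allows

$$k\vartheta=O\big(x^{2a-\gamma(1-a)}\big).$$

This tends to zero because $a=\gamma/3<\frac13$. Hence $k\vartheta\le\frac1{12}$ for large $x$, and Lemma 4 gives

$$|h|\le3\cdot3^{-k}+12\kappa\,(2/e^2)^k\le Ke^{-x^a}. \qquad ∎$$
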